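\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{txteq}{\begin{equation}\begin{minipage}[c]{0.86\textwidth}\em}{\end{minipage}\end{equation}\ignorespacesafterend}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Hamilton circles in planar graphs\\ with finitely many infinite faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn conjectured that every $4$-connected locally finite planar graph has a Hamilton circle. We prove this for all graphs in which only finitely many faces are infinite, however many ends they have.

In particular, the conjecture holds for graphs with finitely many ends, where it was known only for $6$-connected graphs, and Whitney's theorem extends to infinite triangulations.
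\end{abstract}

\section{Introduction}

Let $G$ be a connected locally finite graph and $|G|$ its Freudenthal compactification. A \emph{Hamilton circle} of $G$ is a topological circle in $|G|$ through all the vertices, and hence through all the ends. The edge sets of circles are the minimal nonzero elements of the topological cycle space, which consists of the edge sets orthogonal to every finite cut~\cite{Survey,DP}. Orthogonality to finite cuts survives limits, but minimality does not. Compactness therefore turns finite Hamilton cycles into a closed curve that visits every vertex once~\cite{KLT}, but this curve may visit an end many times.

Whitney~\cite{Whitney} proved that finite $4$-connected plane triangulations are hamiltonian, and Tutte~\cite{Tutte} extended this to all finite $4$-connected planar graphs. Bruhn conjectured that every $4$-connected locally finite planar graph has a Hamilton circle; see~\cite{Survey,Li}. Bruhn and Yu~\cite{BY} proved this for $6$-connected graphs with finitely many ends. Cui, Wang and Yu~\cite{CWY} proved it for $4$-connected plane graphs in which no finite cycle has infinitely many vertices on both sides.

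If $G$ is planar and $2$-connected, then $|G|$ embeds in the sphere, and every face is bounded by a circle. The face boundaries do not depend on the embedding if $G$ is $3$-connected~\cite{RT}. Call a face \emph{infinite} if its boundary contains an end. Our main result contains both the theorems just quoted:

\begin{theo}\label{main}
Let $G$ be a $4$-connected locally finite planar graph with only finitely many infinite faces. Then every edge of $G$ lies on a Hamilton circle.
\end{theo}

The graphs of~\cite{CWY} have at most one infinite face. No end lies on two faces (Lemma~\ref{faces}), so we also obtain the following.

\begin{cor}
A $4$-connected locally finite planar graph has a Hamilton circle if it has finitely many ends, or if all its faces are triangles.\qed
\end{cor}

We deduce Theorem~\ref{main} from an infinite version of Thomassen's theorem on Tutte paths~\cite{Thomassen}.

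\begin{theo}\label{bulky}
Let $H$ be a $2$-connected locally finite plane graph with finitely many infinite faces. Let $Z$ be a finite set of vertices on one face, such that every nonempty vertex set disjoint from $Z$ has at least four neighbours. Then for any distinct $x,y,m\in Z$ there is an $x$--$y$ arc $T$ through $m$ such that every component of $H-T$ has at most two neighbours.
\end{theo}

Like Thomassen, we peel a path off the outer boundary, solve the problem in what remains, and then reroute the path to collect what was missed. Our virtual edges resemble the substitutions of~\cite{BK}. The difficulty is that we cannot peel along an infinite face, because the next layer would pass through the same ends. Instead, we either cross such a stretch of boundary inside a piece with at most four attachments, or turn back in front of it. Turning back requires one more prescribed vertex than the finite theorems allow. We show that the absence of a small piece pays for this vertex.

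We do not prove the full conjecture. Peeling can open new infinite faces that block the way back, and our proof needs this to happen only finitely often.

For undefined terms see~\cite{Book}. A \emph{plane graph} is a connected locally finite graph whose compactification is embedded in the sphere. We identify arcs and circles with the subgraphs formed by their edges, and write $A[a,b]$, $A[a,b)$ and $A(a,b)$ for subarcs of an arc~$A$. A subgraph is \emph{finitely attached} if only finitely many edges join its vertices to other vertices.

\section{Tasks and weak solutions}

\begin{lem}\label{faces}
No end of a $2$-connected plane graph lies on two faces.
\end{lem}

\begin{proof}
Suppose $\omega$ lies on faces $f\ne f'$. Join their boundaries by a finite path~$Q$, and extend $Q$ through $f$, $\omega$ and $f'$ to a simple closed curve. The boundary of $f$ approaches $\omega$ from both sides of this curve. This is impossible, since $C(V(Q),\omega)$ is connected and avoids the curve.
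\end{proof}

So two face boundaries share only finitely many vertices. Also, only finitely many faces have vertices on both sides of a given finite cut. These facts ensure that the first and last vertices we choose on arcs below exist.

Let $H$ be a $2$-connected plane graph whose outer face is bounded by~$C$. Two vertices \emph{see} each other if they lie on a common inner face. A \emph{sightline} of length $k$ is a sequence $v_0\dots v_k$ of vertices each seeing the next, drawn as a curve through these faces. We use three standard consequences of planarity.
\begin{itemize}[nosep]
\item Two vertices that separate $H$ see each other.
\item Sightlines that cross have a vertex or a face in common.
\item If $P\subseteq C$ is an arc, and no vertex of $P$ sees an inner vertex of the arc $K\subseteq C-P$, then $K$ lies in one block of $H-P$.
\end{itemize}

\medskip
A \emph{task} consists of such a graph $H$, with finitely many infinite faces, and the following data. Two \emph{terminals} $x,y$ divide $C$ into arcs $A$ and $B$, both ordered from $x$ to~$y$. One or two inner vertices of $A$ are \emph{marks}. The terminals and marks are the \emph{corners}, and they divide $C$ into \emph{sides}. Finitely many vertices of~$C$, including the corners, are \emph{ports}, and
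\begin{txteq}\label{four}
every nonempty set of vertices containing no port has at least four neighbours.
\end{txteq}
A single edge $xy$ also counts as a task. When we pass to a smaller task, every new corner and every vertex that loses an edge becomes a port. This preserves~\eqref{four}. If we name no mark, any inner vertex of either arc will do.

A \emph{solution} is an $x$--$y$ arc $T$ through the marks such that every component of $H-T$ has at most two neighbours. For a \emph{weak solution} we replace the requirement that $T$ be an arc by the following:
\begin{itemize}[nosep]
\item $x$ and $y$ have degree $1$ in $T$, and its other vertices have degree~$2$;
\item $T$ plus a new edge $xy$ meets every finite cut evenly;
\item $T$ meets every finite cut that separates two of its vertices.
\end{itemize}
The weak solutions form a closed subset of $\{0,1\}^{E(H)}$.

Let $T$ be a weak solution. By~\eqref{four}, every component of $H-T$ contains a port. It meets $C$ in a subarc of one side, between its two neighbours. These neighbours lie in any fixed finite $2$-connected subgraph containing all the ports. Hence $T$ is finitely attached, only finitely many sets can occur as components, and finitely many edges decide which of them do.

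Call a task \emph{simple} if it has at most one mark, or if $B$ is an edge. For simple tasks either terminal may be called~$x$.

\begin{lem}\label{weak}
Every simple task has a weak solution.
\end{lem}

\begin{proof}
Call a subgraph of a finite $2$-connected plane graph \emph{Tutte} if every component of the rest has at most three neighbours, and at most two if it meets the outer cycle. Between any two vertices of the outer cycle there is a Tutte path through any given edge of that cycle~\cite{Thomassen}. There is also a Tutte cycle through any three edges of the outer cycle~\cite{TY,Sanders}.

Exhaust $H$ by finite $2$-connected subgraphs $H_n$ containing all the ports, and containing $B$ if it is an edge. The theorems quoted give Tutte $x$--$y$ paths $T_n\subseteq H_n$ through the marks. Let $T$ be a limit of a subsequence. A component of $H-T$ with four neighbours, or with a port and three neighbours, would show up in some $H_n-T_n$. So by~\eqref{four} all components have at most two neighbours. The other conditions pass to the limit.
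\end{proof}

We need one more kind of task. Write $m'$ for the last mark on~$A$, write $m$ for the first if there are two, and put $F:=A[m',y)$. Going \emph{forward}, the \emph{way} is $A[x,m]$ and the \emph{rear} is~$B$. Going \emph{backward}, the way is $B$ and the rear is $A[x,m]$. Let $r$ be the first port after $x$ on the rear. A task with two marks and a specified direction is \emph{open} if
\begin{enumerate}[label=(O\arabic*),nosep]
\item no vertex of $B$ sees a vertex of $A(m,m')$, and
\item no sightline of length at most $2$ that avoids $F$ joins the way to a vertex of the rear beyond~$r$.
\end{enumerate}
Finally, let $h$ be the number of infinite inner faces of a task, not counting the face at $B$ if $B$ is an edge.

\section{Reducing a task}

We now show how to \emph{reduce} a simple or open task to other tasks, its \emph{parts}. A part is \emph{small} if it is a single edge or has smaller~$h$.

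\begin{lem}\label{reduce}
Every simple or open task other than an edge has a \emph{main part}, which is simple or open. A weak solution of the main part determines further \emph{side parts}, possibly in two rounds, all of which are simple. Weak solutions of the parts, chosen to be solutions for small side parts, combine to a weak solution of the task. Only finitely many tasks can occur as parts, and none has larger~$h$.
\end{lem}

\begin{proof}
With one exception, side parts will be blocks $J$ in a chain of blocks between two given vertices. The terminals of $J$ are the vertices at which the chain enters and leaves it. Unless we say otherwise, only vertices on the outer circle of $J$ will have neighbours outside~$J$, and
\begin{txteq}\label{rule}
the interior of each side of $J$ either has no neighbour outside~$J$, or contains no port of $H$ and has only one neighbour outside $J$, which lies on the solution being built.
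\end{txteq}
By~\eqref{four}, a weak solution of $J$ leaves no component on a side of the second kind. So the components it leaves have at most two neighbours also in~$H$.

\step{Step 1: trimming a terminal.}
To \emph{trim} a terminal $z$, choose a maximal connected set $D$ that contains $z$ but no other corner and has just two neighbours. If there is none, or $D=\{z\}$, do nothing. Otherwise the neighbours $c,c'$ of $D$ lie one on $A$ and one on~$B$. Replace $D$ by a new terminal $z^*$ joined to $c$ and~$c'$.

Every weak solution of the trimmed task contains both $c$ and~$c'$. Indeed, a component containing one of them would have $z^*$ as a neighbour, and could be added to~$D$. Say the weak solution uses~$z^*c$. Consider the chain of blocks from $z$ to $c$ in $H[D+c]$. Let $d$ be the last vertex in this chain on the arc of $C$ that runs through $D$ from $z$ to~$c'$. The rest of $D$, if any, has only the neighbours $d$ and~$c'$, and we leave it uncovered. The blocks of the chain are side parts, with $d$ as a corner. They satisfy~\eqref{rule}, and their weak solutions replace the edge~$z^*c$.

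After trimming we keep the names $H$, $x$ and~$y$.

\step{Step 2: choosing a direction.}
A simple task with two marks goes forward, with $r=y$. An open task goes in its own direction.

If there is only one mark, trim~$x$. If $x$ now sees a vertex of $F$, we \emph{jump}: we go forward, and let $r$ be the last vertex of $B$ that $x$ sees. If not, the last vertex of $A[x,m')$ that $x$ sees becomes a second mark~$m$, and we go backward with $r:=m$. Then (O1) holds by the maximality in Step~1, and (O2) is vacuous.

Before going backward we trim~$y$. This preserves (O1) and (O2), since $y^*$ sees only what its neighbour on $B$ sees. Afterwards no vertex of $B-y$ sees a vertex of~$F$, except that the two neighbours of $y$ see each other if $y$ has degree~$2$. If $x$ sees $y$ at this point, we go forward after all, with $r:=y$.

If $x$ sees $r$ and the two cut off some vertices along the rear, then $r$ will be a corner of the main part. We leave those vertices uncovered and replace them by an edge~$xr$, which will not be used.

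For the rest of the proof, $x$ is deemed to see all of the rear up to~$r$, through the outer face. (This does not affect (O1) and~(O2).) The sightlines we choose have no inner vertex in $F$ and are as short as possible.

\step{Step 3: choosing an arc to peel off.}
We define an arc $\tau$ starting at~$x$, a vertex $j$ on it, and a set of vertices called the \emph{border}.

Going forward, let $\tau:=A-y$. Let $j:=m$, or $j:=x$ if we jump. The border consists of the vertices of $\tau$ beyond~$j$.

Going backward, let $j$ be the first vertex of $B$ that sees~$y$. If $y$ has degree~$2$ and its neighbours are adjacent, delete the edge between them; we put it back if we turn in case (c) below. Let $\tau$ run along $B$ to~$j$, and then along the boundaries of the inner faces at~$y$, starting with the last one that contains~$j$, until it first meets~$A$. This is an arc by~\eqref{four}. By (O1) and~(O2), its last vertex lies in $F$ or on the rear up to~$r$. The border consists of the vertices of $\tau$ beyond $j$ that are not in~$F$. By Step~2 it is nonempty.

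Let $e$ be the first vertex of $\tau$ that sees the border; it lies in $\tau[x,j]$. We move a vertex $p$ along $\tau[x,e]$, starting at~$x$. While $p\ne e$, let $a$ be the next vertex after $p$ that is a port or equal to~$e$. If $\tau[p,a]$ is finite, move $p$ to~$a$. Otherwise, if some sightline of length at most $3$ leads from $\tau[x,p]$ to $\tau[a,e]$, move $p$ to its last vertex. Otherwise stop. This process ends, as there are only finitely many ports. For the final $p$ we have:
\begin{txteq}\label{far}
if $p\ne e$, then no sightline of length at most $3$, with no inner vertex in $F$, leads from $\tau[x,p]$ to $\tau[a,j]$.
\end{txteq}
Indeed, a sightline ending beyond $e$ crosses the line from $e$ to the border, and so can be diverted to~$e$. There are now three cases.

\begin{enumerate}[label=(\alph*)]
\item If $p=e$, let $v$ be the last border vertex that $e$ sees, and put $s_0:=e$.
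\item Suppose $p\ne e$, and some sightline $s_0wv$ leads from $\tau[x,p]$ to a border vertex $v\notin F$. A vertex of $\tau[x,j]$ on the face used by $wv$ would see the border and so lie in $\tau[e,j]$, contrary to~\eqref{far}. We may therefore choose $v$ as the first vertex of $\tau$ on this face.
\item Otherwise we \emph{turn}.
\end{enumerate}

In cases (a) and~(b), going backward, we modify $H$ near~$y$. We join $v$ to~$y$, and delete the edges at $y$ on the side of $vy$ towards~$B$. Any vertices cut off by $j$ and $y$ are left uncovered and deleted. Then $\tau[x,v]$ lies on the outer boundary.

In cases (a) and~(b) let $P:=\tau[x,v)$, and let $K$ be the part of the outer boundary that runs from $v$ through $y$ to~$r$. No vertex of $P$ sees an inner vertex of~$K$. For vertices of $\tau[x,p]$ this follows from (O1), (O2), Step~2 and the choice of $e$ and~$v$. The other vertices of $P$ lie behind the sightline from $s_0$ to~$v$, and can see past it only through a face at~$s_0$. So $K$ lies in one block $H_0$ of $H-P$.

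In case~(c), the same reasons and~\eqref{far} show that the arc of $C$ from $a$ through $y$ to $r$ lies in one block $H_0$ of $H-\tau[x,p]$. Let $v$ be the first vertex of $\tau$ in~$H_0$, and put $P:=\tau[x,v)$. Some vertex of $\tau[x,p]$ sees~$v$, so $v$ precedes~$a$.

In each case, every component of $H-P-H_0$ contains no port and has at most one neighbour in~$H_0$.

\step{Step 4: the main part.}
We have used finitely many sightlines, including a last one to~$v$. Each cuts off a disc along~$P$, and these discs cover all but finitely many vertices of~$P$. The vertices of $H_0$ inside one disc include neither a port nor~$v$, and have at most two other neighbours in~$H_0$. If two such sets meet or are adjacent, then their union has only two neighbours too, since $H_0$ is $2$-connected. Call the components of the union of all these sets \emph{pockets}.

A pocket $D$ has two neighbours $w,u$ in~$H_0$. By~\eqref{four} it meets the outer boundary of~$H_0$. Its neighbours lie on an inner face of $H$ that avoids $P$ and borders on~$D$. Delete~$D$. Unless $wu$ is already an edge, draw a \emph{virtual edge} $wu$ in that face. The $w$--$u$ arc of the face boundary that runs through $D$ is the \emph{floor} of this edge.

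The resulting graph $H'$ is $2$-connected or an edge. It is finitely attached, since every path from $P$ to $H'$ starts at one of the finitely many uncovered vertices of $P$ or meets one of our sightlines. The main part is~$H'$, with terminals $v$ and $y$ and the following marks.
\begin{itemize}[nosep]
\item After a turn, we keep $m$ and $m'$ and reverse the direction.
\item Going forward in (a) or~(b), we keep $m'$ if it lies beyond~$v$. If not, we mark~$r$, provided that $r\ne y$.
\item Going backward in (a) or~(b), we keep $m'$, and also $m$ unless $m=v$. The new $B$ is the edge~$vy$.
\end{itemize}
In cases (a) and (b) the main part is simple.

Let us show that after a turn it is open. Every vertex of the new way is seen from $\tau[x,p]$ or lies on the old rear beyond~$r$. The new rear has no port strictly between $v$ and~$a$. A sightline violating the new (O2) cannot start on the old rear beyond~$r$, by the old~(O2). So it extends to a sightline of length at most $3$ from $\tau[x,p]$ to the old way beyond~$a$. By~\eqref{far} this does not end in $\tau[a,j]$. Hence we were going backward, and it ends in $B(j,y]$. But then one of its inner vertices is $j$ or a border vertex, which contradicts~\eqref{far} or puts us in case~(b).

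Condition (O1) is inherited if we were going backward. If we were going forward, it follows from the old (O1) for vertices beyond~$r$. For the other vertices of the new $B$ it holds because we are not in case~(b).

Now let $T'$ be a weak solution of the main part. Every component of $H-P-T'$ has at most two neighbours on~$T'$. We claim that
\begin{txteq}\label{noport}
a component of $H-P-T'$ with a neighbour on $P$ contains no port of~$H$.
\end{txteq}
If not, some component of $H'-T'$ contains an old port and a vertex of the new boundary between $v$ and~$r$. It then contains~$r$. Its two neighbours see each other. One of them, $w'$, lies on the old rear beyond~$r$, and the other, $u$, is $v$ or lies on the new boundary. We have $u\notin F$, since $u\in F$ is possible only when $r$ is a corner. So if a vertex of $\tau[x,p]$ sees~$u$, we contradict~(O2). Otherwise $u=v$ and we are in case~(b). Then $vw'$ violates (O1) if we are going forward, and $yvw'$ violates (O2) if we are going backward. This proves~\eqref{noport}.

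\step{Step 5: the side parts along $P$.}
Let $X$ be the component of $H-T'$ containing~$P$. It is a chain of blocks between the two endvertices of~$P$. For anything else would hang on one vertex, contain no port by~\eqref{noport}, and have at most three neighbours.

Let $J$ be a block of $X$ that is not an edge, with terminals $s,t$. Its outer circle consists of $P[s,t]$ and another arc, whose interior lies in one component of $H-P-T'$. This component has at most two neighbours on~$T'$. By planarity they attach to that arc one after the other. With a mark on the arc between their attachments, $J$ satisfies~\eqref{rule}.

After a turn, all the blocks of $X$ become side parts in this way. In cases (a) and~(b) this applies only up to $s_1$, the last vertex of $\tau[x,s_0]$ that is a terminal of a block of $X$ or is equal to~$x$. Let $R$ consist of the rest of $X$ from $s_1$ on, the last edge of $\tau[x,v]$, and the edges from $v$ to vertices of this rest other than~$s_1$. Then $R$ is a chain of blocks from $s_1$ to $v$ that contains $\tau[s_1,v]$.

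Going backward, vertices of $\tau$ from $j$ on may have had $y$ as a neighbour before we modified~$H$. Apart from this, $R-s_1-v$ has no neighbour outside $R$ in case~(a), where $s_1=s_0$. In case~(b) it has at most one,~$b$ say. Indeed, if $w\in T'$ then $s_1=s_0$ and $b=w$. If $w\notin T'$, any such neighbour is adjacent to the component of $H-P-T'$ containing~$w$. One of the two neighbours of this component on $T'$ is~$v$, because the face used by $wv$ avoids~$P$.

The blocks of $R$ become side parts, with $j$ as a corner, and also $m'$ if it lies in~$R$. If a block gets two marks, we join its terminals by an edge to make it simple. This happens only in case~(a), where the other arc of the block has no outside neighbour. The added edge is never used, since a weak solution contains the marks. Again \eqref{rule} holds.

If $T'$ uses no virtual edge, the weak solutions of these side parts form, with~$T'$, a weak solution of the task.

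\step{Step 6: replacing virtual edges.}
The pocket of a virtual edge of $T'$ lies in one of the blocks just considered, and no block contains two such pockets. We treat these blocks differently.

Suppose first that the pocket lies in~$R$. Then we are in case~(b), and the edge is~$vb$. Add $b$ to~$R$, with its edges to $R-s_1$. This gives a chain of blocks from $s_1$ to~$b$, containing $\tau[s_1,v]$ and the floor of~$vb$. Its blocks are side parts with $j$ and $v$ as corners, made simple as before. They satisfy~\eqref{rule}, and we combine their weak solutions with $T'-v$.

Now let the pocket of $wu\in T'$ lie in an earlier block $J$, with terminals $s,t$, and with $w$ on the side of~$s$. We need disjoint weak solutions from $s$ to $t$ and from $w$ to~$u$. Let $S$ be the floor of~$wu$.

If $S$ is finite, take as side parts the blocks of the chain from $s$ to $t$ in $J-S$. These need not satisfy~\eqref{rule}. But the ports of $H$ in them lie on~$P$, and the neighbours of $S$ lie on their other arcs. So if $T_0$ is the union of their weak solutions, every component of $J-S-T_0$ with a neighbour on $S$ contains no port and has at most two neighbours on~$T_0$. The first two paragraphs of Step~5 therefore apply with $S$ and $T_0$ in place of $P$ and~$T'$. They give a second round of side parts, which form a chain from $w$ to~$u$.

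If $S$ is infinite, take as a side part the graph $H[V(J)\cup\{w,u\}]$, with an edge $sw$ and a new vertex joined to $t$ and~$u$. Its terminals are $s$ and~$w$, and its marks are $u$ and the new vertex. It is simple. It is also small, since it has lost the infinite inner face along~$S$. Deleting the new vertex from a solution leaves two disjoint arcs, which by planarity join $s$ to $t$ and $w$ to~$u$.

In both cases we call the $w$--$u$ part the \emph{substitute} of~$wu$. It is finitely attached, has an inner vertex, and has no port of $H$ as an inner vertex.

\medskip
The side parts depend only on the components left by the weak solutions chosen before them, and on which of finitely many edges these use. So only finitely many can occur. Finally, the faces counted by $h$ in a part lie in distinct faces counted by $h$ in the task. Hence $h$ does not increase.
\end{proof}

Call a vertex \emph{accessible} if a finite subarc of $C$ joins it to~$x$ or, in a simple task, to either terminal. Consider a part that is not small. No infinite face counted by $h$ has been opened to its outer face. The new portion of its outer circle is therefore finite, except that it may end along the uncounted face at~$B$. This portion contains a terminal, which for the main part is~$v$, and it joins up with the old portion. Hence:
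\begin{txteq}\label{access}
in a part that is not small, every port that was accessible from $x$ is accessible. So is every vertex that has lost an edge, unless that edge was $B$ or was replaced by an edge at a trimmed terminal.
\end{txteq}
We also record the following, which can be read off Steps~1, 5 and~6.
\begin{txteq}\label{sides}
A side part that is not small does not contain both $x$ and~$y$. Each of its sides either lies within a side of the task and has no new port in its interior, or has no old port in its interior.
\end{txteq}

\section{Eliminating a vertex}

A \emph{reduction tree} for a task is a finite tree obtained by reducing the task, then reducing some of its possible parts that are not small, and so on. The children of a node are all the tasks that can occur as its parts.

\begin{lem}\label{eliminate}
For every simple or open task and every finite set $U$ of its vertices there is a reduction tree each of whose leaves is small, or is simple and avoids~$U$.
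\end{lem}

\begin{proof}
Call a vertex \emph{stuck} in a task if every reduction tree has a leaf that contains it and is not small. Then every reduction has a part, not small, in which the vertex is still stuck. It suffices to show that no vertex is stuck. For we can then eliminate the vertices of $U$ in turn. If a leaf is not simple, we go on to eliminate one of its marks. Since a part that is not simple keeps both marks, every branch then reaches a simple task, where we stop.

We first show that an accessible port $q$ is not stuck, even if we always take as $x$ a terminal from which $q$ is accessible. Suppose it is, and let $L$ be a finite subarc of $C$ from $x$ to~$q$. We may assume that the task is simple. Indeed, if $L$ starts along the way, we do not turn before reaching~$q$, so all parts containing $q$ are simple. If $L$ starts along the rear and we turn, then in the main part it starts along the way.

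The marks on $L$ cut it into at most three segments. Their lengths, read from~$q$, form the \emph{profile} of~$L$. Order profiles lexicographically, with a proper initial sequence coming first. Choose the simple task, $q$ and $L$ with least profile. Then $y\notin L$. Reduce the task, and consider a part that is not small and in which $q$ is stuck. If $x$ is trimmed and $q$ survives, $L$ is replaced by its image, which is no longer.

Suppose the part comes from trimming~$y$. If $L$ enters the trimmed set through~$c$, the part contains a proper final segment of $L$ that starts at a terminal. If $L$ enters through~$c'$, then $d$ is a corner on $L$ that is closer to $q$ than any old corner. In both cases the profile has decreased, a contradiction.

Suppose next that it is the main part and $L$ starts along the rear. Then the task had one mark, and $r$ is a corner of the main part. There, $L[x,r]$ is replaced by a finite path from $v$ to~$r$. This shortens the segment that ended at $x$ and adds at most one segment after it, so the profile decreases. Hence the main part is not simple. It is thus open in the forward direction, with $A[v,m]$ finite, and so it is reduced by case~(a). Each of its parts containing $q$ is simple, and contains a final segment of the new $L$ that starts at a terminal and keeps its marks. This too contradicts the choice of~$L$.

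In all other cases the part contains a final segment of $L$ that starts at one of its terminals and keeps its marks. By minimality this segment is all of~$L$. So the part is a side part with terminal~$x$. This is the original~$x$, since $x^*$ has degree $2$ and lies in no side part other than an edge.

Repeating this argument gives an infinite sequence of side parts, each a part of the one before, all with terminal~$x$. Call a vertex \emph{persistent} if it lies in all of them. By~\eqref{sides}, ports created at different steps never lie in the interior of a common side. A task has at most four corners and four sides, so only finitely many steps create a persistent port. Every persistent vertex that loses a neighbour is a port, and has finite degree. So eventually no persistent vertex is adjacent to a vertex that is not persistent. Since tasks are connected, all their vertices are then persistent. But by~\eqref{sides} each step loses the other terminal. This contradiction shows that accessible ports are not stuck.

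Now suppose that some vertex $t$ is stuck. Choose the task, $t$, and a path $Q$ from an accessible port $q$ to~$t$ so that $Q$ is as short as possible. Then $q$ is the only accessible port on~$Q$; in particular, $B$ is not an edge of~$Q$. Follow a reduction tree that eliminates~$q$, as just obtained, along parts in which $t$ is stuck.

A trimming that contracts vertices of $Q$ other than $q$ does not lengthen~$Q$. If a trimming contracts $q$ but not~$t$, then both neighbours of the new terminal are accessible, and $Q$ can start at one of them. If a part loses an edge of $Q$ in any other way, then by~\eqref{access} the segment of $Q$ after its last lost edge starts at an accessible port. As $q$ is eventually lost, we obtain a shorter path, a contradiction.
\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{bulky}}

Theorem~\ref{bulky} says that every task with one mark has a solution. We prove by induction on $h$ that every simple or open task has one. Let such a task be given, with graph~$H$. Small parts have solutions by the induction hypothesis, and we fix one for each.

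Enumerate the vertices of~$H$. By Lemma~\ref{eliminate} there is an increasing sequence of reduction trees such that every leaf of the $n$th tree is small, or is simple and avoids the first $n$ vertices. By Lemma~\ref{weak} all these leaves have weak solutions. So for every~$n$, Lemma~\ref{reduce} gives a weak solution of our task that is composed along the $n$th tree.

Each node has finitely many possible parts, finitely many edges decide which of them are used, and the sets of weak solutions are compact. Hence there is a weak solution $T$ that is composed along the union of all these trees. That is, every node $I$ in use has a weak solution~$T_I$, which is composed of those of its parts, or is the fixed solution if $I$ is small. We claim that
\begin{txteq}\label{two}
every end $\omega$ in the closure of $T$ lies in the closure of arbitrarily small finitely attached vertex sets that are left by only two edges of~$T$.
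\end{txteq}
Here `arbitrarily small' means avoiding any given finite set $U$ of vertices.

The weak solutions of the parts of a node are finitely attached and share only finitely many vertices. So $\omega$ lies in the closure of exactly one of them, and we can follow $\omega$ down the tree. If we arrive at a small part, then $T$ coincides near $\omega$ with the interior of an arc, and \eqref{two} holds.

Otherwise $\omega$ determines an infinite branch. On this branch choose a node $I_1$ that avoids~$U$. Then choose a later node $I_2$ that avoids the endvertices of all the virtual edges present in~$I_1$. Let $Y$ consist of the vertices of $T_{I_2}$ other than its terminals, together with the inner vertices of the substitutes of the virtual edges of $T_{I_2}$ between two such vertices.

All these edges were created at $I_1$ or later, so $Y$ avoids~$U$. A substitute contains no older virtual edge, since the endvertices of such an edge are ports. The only other edges of $T_{I_2}$ that need not belong to $T$ are edges at its terminals: those at trimmed terminals, and the edges $vb$ of Step~6. Hence exactly two edges of $T$ leave~$Y$. As $Y$ is finitely attached and has $\omega$ in its closure, this proves~\eqref{two}.

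Add a new edge $xy$ to $H$ and to~$T$. Then $T+xy$ is orthogonal to every finite cut, so it is an edge-disjoint union of circles. Its closure is connected, and hence arc-connected; see~\cite{Book} for these facts. Consider the circle that contains~$xy$. If $T$ had an edge not on this circle, some arc in the closure of $T$ would lead from that edge to the circle. It would arrive at a vertex of degree at least~$3$, or at an end approached by three edge-disjoint arcs, contrary to~\eqref{two}. So $T+xy$ is a circle, and $T$ is a solution. This proves Theorem~\ref{bulky}.

\medskip
For Theorem~\ref{main}, let an edge $xy$ of $G$ be given, and let $xm$ be the next edge around~$x$. The graph $H:=G-xm$ is $2$-connected. The two faces of $G$ at $xm$ merge into one face of~$H$, whose boundary contains $x$, $y$, $m$ and a fourth vertex. Let $Z$ consist of these four vertices. A nonempty vertex set disjoint from $Z$ has the same neighbours in $H$ as in~$G$, and hence at least four.

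Let $T$ be the arc provided by Theorem~\ref{bulky}. It contains~$m$, and so does not use the edge~$xy$. A component of $G-T$ would have at most two neighbours, which is impossible since $G$ is $4$-connected and $T$ has at least three vertices. Hence $T+xy$ is a Hamilton circle of~$G$.\qed

\begin{thebibliography}{99}

\bibitem{BK}
T.~Biedl and P.~Kindermann.
\newblock Finding Tutte paths in linear time.
\newblock arXiv:1812.04543.

\bibitem{BY}
H.~Bruhn and X.~Yu.
\newblock Hamilton cycles in planar locally finite graphs.
\newblock {\em SIAM J.\ Discrete Math.}, 22:1381--1392, 2008.

\bibitem{CWY}
Q.~Cui, J.~Wang and X.~Yu.
\newblock Hamilton circles in infinite planar graphs.
\newblock {\em J.~Combin.\ Theory Ser.~B}, 99:110--138, 2009.

\bibitem{Book}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 4th edition, 2010.

\bibitem{Survey}
R.~Diestel.
\newblock Locally finite graphs with ends: a topological approach.
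\newblock {\em Discrete Math.}, 310--312, 2010--11. arXiv:0912.4213.

\bibitem{DP}
R.~Diestel and J.~Pott.
\newblock Orthogonality and minimality in the homology of locally finite graphs.
\newblock {\em Electron.\ J.\ Combin.}, 21, 2014.

\bibitem{KLT}
A.~K\"undgen, B.~Li and C.~Thomassen.
\newblock Cycles through all finite vertex sets in infinite graphs.
\newblock {\em European J.\ Combin.}, 65:259--275, 2017.

\bibitem{Li}
B.~Li.
\newblock Faithful subgraphs and Hamiltonian circles of infinite graphs.
\newblock arXiv:1902.06402.

\bibitem{RT}
R.\,B.~Richter and C.~Thomassen.
\newblock 3-connected planar spaces uniquely embed in the sphere.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 354:4585--4595, 2002.

\bibitem{Sanders}
D.\,P.~Sanders.
\newblock On Hamilton cycles in certain planar graphs.
\newblock {\em J.~Graph Theory}, 21:43--50, 1996.

\bibitem{TY}
R.~Thomas and X.~Yu.
\newblock 4-connected projective-planar graphs are Hamiltonian.
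\newblock {\em J.~Combin.\ Theory Ser.~B}, 62:114--132, 1994.

\bibitem{Thomassen}
C.~Thomassen.
\newblock A theorem on paths in planar graphs.
\newblock {\em J.~Graph Theory}, 7:169--176, 1983.

\bibitem{Tutte}
W.\,T.~Tutte.
\newblock A theorem on planar graphs.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 82:99--116, 1956.

\bibitem{Whitney}
H.~Whitney.
\newblock A theorem on graphs.
\newblock {\em Ann.\ of Math.}, 32:378--390, 1931.

\end{thebibliography}
\end{document}
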